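\documentclass[11pt,a4paper]{amsart}
\usepackage{mathtools,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\def\Ind{\mathrm{Ind}}
\def\ind{\mathrm{ind}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Irr{\mathrm{Irr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Frac{\mathrm{Frac}}
\def\hRep{\widehat{\mathrm{Rep}}}
\def\C{\mathbb{C}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cJ{\mathcal{J}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\newcommand\ip[1]{\langle #1\rangle}

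\begin{document}
\title{Weak Gelfand pairs and multiplicity one for $p$-adic symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gelfand--Kazhdan criterion bounds by $1$ the product of the multiplicities of an irreducible representation and of its contragredient. It has been conjectured that this weak Gelfand property always implies multiplicity one.

We prove the conjecture for every symmetric pair $(G,H)$ over a $p$-adic field, twisted by any unitary character $\chi$ of $H$. More precisely, if the Hecke algebra $\End_G(\ind_H^G\chi^{-1})$ is commutative, then the two multiplicities are equal. The proof uses a functor that replaces the M{\oe}glin--Vign\'eras--Waldspurger involution for an arbitrary reductive $p$-adic group.

We then show that the conjecture is false in general. It fails for a connected unimodular algebraic subgroup of $\GL_3\times\GL_4$.
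\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
\subsubsection{Three Gelfand properties}
Let $G$ be a reductive $p$-adic group, $H$ a closed unimodular subgroup and $\chi$ a smooth unitary character of $H$. For $\pi\in\Irr(G)$ put $d_{H,\chi}(\pi)=\dim\Hom_H(\pi,\chi)$. When $H$ is not compact, three notions of a Gelfand pair are in use.

\begin{defn}[cf. \cite{AGS08}]
The triple $(G,H,\chi)$ satisfies
\begin{enumerate}
\item GP1 if $d_{H,\chi}(\pi)\leq1$ for all $\pi\in\Irr(G)$;
\item GP2 if $d_{H,\chi}(\pi)\,d_{H,\chi^{-1}}(\tilde\pi)\leq1$ for all $\pi\in\Irr(G)$;
\item GP3 if $d_{H,\chi}(\pi)\leq1$ for all unitary $\pi\in\Irr(G)$.
\end{enumerate}
\end{defn}

Complex conjugation gives GP1 $\Rightarrow$ GP2 $\Rightarrow$ GP3. Hendel \cite[Theorem D]{Hen} proved that GP3 in turn implies commutativity of the Hecke algebra
\[\cH_\chi=\End_G(\ind_H^G\chi^{-1}).\]
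The property one wants is GP1. The main tool of the subject, the Gelfand--Kazhdan criterion \cite{GK75,Gr91}, only gives GP2, which says nothing about $\pi$ if $\tilde\pi$ is not distinguished. The following is recorded for $\chi=1$ in \cite[Section 1.1.2]{Hen}. The question whether any two of the three properties are equivalent is raised in \cite[Section 2.1]{Gou}.

\begin{conj}\label{conj}
GP2 implies GP1.
\end{conj}

\subsubsection{The missing involution}
The usual way to get from GP2 to GP1 is to find an automorphism of $G$ that preserves $H$ and takes every $\pi$ to $\tilde\pi$. Examples are the inverse transpose of $\GL_n(F)$ and the involutions of \cite{MVW}. Many groups have no such automorphism, whatever $H$ is. This already happens for quaternionic classical groups \cite{LST}; see also \cite{Pra}. We replace the automorphism by a functor, which always exists. The main task is then to show that this functor preserves $\ind_H^G\chi^{-1}$, although it does not act on $H\backslash G$.

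\subsection{Summary of the main results}
Let $F$ be a finite extension of $\mathbb Q_p$, and let $G$ be the group of $F$-points of a connected reductive group. We call $(G,H)$ a \emph{symmetric pair} if $H$ is an open subgroup of finite index in $G^\theta$, where $\theta$ is an algebraic involution defined over $F$.

\begin{thmx}[See Theorem \ref{thm:main}]\label{A}
Let $(G,H)$ be a symmetric pair and $\chi$ a unitary character of $H$. If $\cH_\chi$ is commutative, then
\[d_{H,\chi}(\pi)=d_{H,\chi^{-1}}(\tilde\pi)\qquad\text{for every }\pi\in\Irr(G).\]
In particular, GP1 and GP2 are equivalent for all symmetric pairs.
\end{thmx}

There is no restriction on $G$, $\theta$ or $p$. Thus for symmetric pairs the Gelfand--Kazhdan criterion by itself proves multiplicity one (Corollary \ref{cor:GK}). Some hypothesis on $H$ is necessary:

\begin{thmx}[See Theorem \ref{thm:counter}]\label{B}
For every $n\geq3$ there is a connected unimodular algebraic subgroup $H_n$ of $G_n=\GL_3(F)\times\GL_n(F)$ such that
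\begin{enumerate}
\item for even $n$, the triple $(G_n,H_n,1)$ satisfies GP2 but not GP1;
\item for odd $n$, it satisfies GP3 but not GP2.
\end{enumerate}
\end{thmx}

So Conjecture \ref{conj} is false in general, and the three properties are distinct. These pairs also have commutative Hecke algebras without being Gelfand pairs; compare \cite[Question 1.7(2)]{Hen}.

The functor mentioned above is the following. We write $\pi^h$ for the Hermitian dual of $\pi$, that is, the complex conjugate of $\tilde\pi$.

\begin{thmx}[See Theorem \ref{thm:Phi} for a more precise result]\label{C}
For every $G$ there is a covariant self-equivalence $\Phi$ of the category of representations of finite length, such that $\Phi(\pi)\simeq\pi^h$ for irreducible $\pi$, and $\Phi\circ i_P\simeq i_{\bar P}\circ\Phi$ for every pair of opposite parabolic subgroups $P,\bar P$.
\end{thmx}

We do not decide Conjecture \ref{conj} for reductive subgroups that are not symmetric. Nor do we decide whether the equality in Theorem \ref{A} holds without commutativity.

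\subsection{Structure of the paper}
Section 2 collects known facts. Section 3 proves Theorem \ref{C}. Section 4 presents $\ind_H^G\chi^{-1}$ by generators and relations. The generators are induced from a set of parabolic subgroups that is stable under $P\mapsto\bar P$, and commutativity of $\cH_\chi$ forces the relations to be scalar multiples of intertwining operators. In Section 5 we check that $\Phi$ preserves this presentation, which gives Theorem \ref{A}. Section 6 proves Theorem \ref{B} and can be read on its own.

\subsection{Related work}
In the absence of a suitable automorphism, GP1 has been deduced from GP2 for particular pairs. For instance, Broussous and Matringe \cite{BM} treat the pairs of Prasad--Takloo-Bighash type by combining local and global methods. Hendel \cite[Theorem C]{Hen} relates commutativity of $\cH_\chi$ to multiplicity one for cuspidal representations, for which GP1 and GP2 agree.

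The functor $\Phi$ is modelled on the automorphism that relates the two star operations of a graded Hecke algebra \cite{BC}. Solleveld \cite{Sol}, building on Heiermann \cite{Hei}, described the finite length representations of any $G$ by twisted graded Hecke algebras, and Lemma \ref{lem:basis} is a variant of their description. We construct $\Phi$ directly because we need its effect on families, on intertwining operators and on certain signs.

The maps $e_P$ and the scattering operators of Section 4 come from the work of Bernstein, Bezrukavnikov--Kazhdan \cite{BK} and Sakellaridis--Venkatesh \cite{SV}. Proposition \ref{prop:cusp} is essentially due to Kato--Takano \cite{KT} and Delorme \cite{Del}. The orbit analysis in Proposition \ref{prop:far} follows \cite{BlD,Off}. For $\chi=1$, Theorem \ref{thm:pres} is close to the Paley--Wiener theorem of Delorme--Harinck--Sakellaridis \cite{DHS}. We give proofs in order to cover the twist and to get the exact form we need.

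\subsection{Conventions and notations}
Representations are smooth and complex. The functors $i_P$ and $r_P$ of parabolic induction and restriction are normalized, while $\Ind$ and $\ind$ are not. For $P=LU$, the opposite parabolic is $\bar P=L\bar U$ and $\delta_P(l)=|\det\mathrm{Ad}(l)|_{\mathrm{Lie}\,U}|$. We write $nP$ for $nPn^{-1}$. The symbol $\doteq$ means equality up to a positive constant.

For a Levi subgroup $L$, let $A_L$ be its split center, $\fa_L^*=X^*(L)_F\otimes\mathbb R$, and $v_L:L\to\fa_L$ the Harish-Chandra map. For $\lambda\in\fa^*_{L,\C}$ put $\sigma_\lambda=\sigma\otimes e^{\ip{\lambda,v_L}}$. For a subspace $\fb\subset\fa_L^*$ and $\nu\in\fb$, let $\cO_{\fb,\nu}$ be the completed local ring of $\fb_\C$ at $\nu$. An element $l\in L$ acts on it as multiplication by the function $\lambda\mapsto e^{\ip{\lambda,v_L(l)}}$. For a function $x$ of $\lambda$ we put
\[x^-(\lambda)=x(-\lambda),\qquad x^*(\lambda)=\overline{x(-\bar\lambda)}.\]

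\section{Preliminaries}
\subsection{Completions along the Bernstein variety}
We refer to \cite{BD,BR}. Let $\Omega(G)$ be the variety of cuspidal supports and $Z$ its ring of functions, the Bernstein center. A point $\fm\in\Omega(G)$ is represented by $(M,\rho_\mu)$, where $\rho$ is irreducible, unitary and cuspidal and $\mu\in\fa_M^*$. The triple $(M,\rho,\mu)$ is unique up to conjugacy. Put $\fm^h=(M,\rho_{-\mu})$.

A representation is \emph{locally finitely generated} if each of its Bernstein components is finitely generated. This passes to subquotients and is preserved by $i_P$ and $r_P$. In such a representation, the vectors fixed by a compact open subgroup form a finite $Z$-module. The functor $i_P$ is right adjoint to $r_P$ and left adjoint to $r_{\bar P}$.

Let $\hRep(G)_\fm$ be the category of finitely generated smooth modules over $\hat Z_\fm\otimes_ZC_c^\infty(G)$, and let $\hRep(G)=\bigoplus_\fm\hRep(G)_\fm$. Maps of representations commute with $Z$, so they are $\fm$-adically continuous. Hence $\hRep(G)$ is a full abelian subcategory of $\mathrm{Rep}(G)$. It contains the representations of finite length and is preserved by $i_P$ and $r_P$. On locally finitely generated representations, the functors $V\mapsto\hat V_\fm=\hat Z_\fm\otimes_ZV$ are exact and jointly faithful, and they commute with $\Hom$, $i_P$ and $r_P$.

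The \emph{dimension} of $V$ is that of its support over $Z$, or over $\hat Z_\fm$ if $V\in\hRep(G)_\fm$. We call $V$ \emph{pure of dimension $k$} if all its nonzero subobjects have dimension $k$. Parabolic induction and completion preserve purity. Completion commutes with taking the largest subobject of dimension $<k$.

\subsection{Intertwining operators}\label{ss:J}
Fix a maximal split torus $A_0$ and a special maximal compact subgroup $K$ in good position. The group $\cN=N_K(A_0)$ maps onto the Weyl group. In this subsection and in Section 3, Levi subgroups contain $A_0$, and Haar measures on unipotent groups are normalized by $K$.

Let $n\in\cN$, and let $V,V'$ be representations of $L$ and $nLn^{-1}$. An \emph{$n$-morphism} is a linear map $u:V\to V'$ with $u\,V(l)=V'(nln^{-1})\,u$. It gives an equivariant map
\[\ell(n,u):i_PV\to i_{nP}V',\qquad(\ell(n,u)\phi)(g)=u\phi(n^{-1}g).\]

For $\sigma\in\Irr(L)$, let $J_{Q|P}:i_P\sigma_\lambda\to i_Q\sigma_\lambda$ be the standard intertwining operator. It is a rational function of the unramified character. It is functorial in $\sigma$, compatible with induction in stages and multiplicative along minimal galleries. For unitary $\sigma$, the adjoint of $J_{Q|P}(\lambda)$ is $J_{P|Q}(-\bar\lambda)$. See \cite[Section IV]{Wal}.

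Let $\rho$ be an irreducible unitary cuspidal representation of $M$. Let $\Sigma(P)$ be the set of reduced roots of $A_M$ in $P$, and put $t_\beta(\lambda)=(\lambda,\beta)$ for a Weyl invariant scalar product. Let $M_\beta$ be the Levi subgroup attached to the wall of $\beta$. Suppose $P$ and $Q$ are adjacent along this wall. We use the following results of Harish-Chandra and Silberger; see \cite[Section 5.4]{Sil}, \cite[Sections IV and V.2]{Wal} and \cite[Section 1]{Hei}.
\begin{itemize}
\item The product $J_{P|Q}J_{Q|P}$ is a scalar $j_\beta=j_{-\beta}$ that depends only on $t_\beta$. On the imaginary axis it is positive, apart from double poles.
\item If $j_\beta$ has a real zero or pole, then $M$ has a nontrivial Weyl element $s$ in $M_\beta$, and $s\rho\simeq\rho$. In that case $j_\beta$ is even.
\item The only possible real pole of $J_{Q|P}$ is $t_\beta=0$. It occurs exactly when $j_\beta$ has a pole there. It is simple, and its residue is $\ell(s,u)$ for an $s$-morphism $u:\rho\to\rho$.
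\end{itemize}
If $j_\beta$ has a real zero or pole, put $g_\beta=1$. Otherwise let $g_\beta$ be the square root of $j_\beta$ that is analytic along the real axis and positive at $0$. In both cases $g_\beta=g_{-\beta}=g_\beta^*$, and
\begin{equation}\label{eq:even}
j_\beta^\circ:=j_\beta/g_\beta^2\quad\text{is even}.
\end{equation}
For $\sigma\in\Irr(L)$ with cuspidal support $(M,\rho_\mu)$, define near real $\lambda$
\begin{equation}\label{eq:Jcirc}
J^\circ_{Q|P}(\sigma_\lambda)=\prod_\beta g_\beta(\mu+\lambda)^{-1}\cdot J_{Q|P}(\sigma_\lambda).
\end{equation}
Here $\beta$ runs over the reduced roots of $A_M$ in $U_P\cap\bar U_Q$. The product does not depend on the chosen representative of the cuspidal support.

\subsection{Symmetric pairs}\label{ss:sym}
Let $(G,H)$ be a symmetric pair. For every parabolic $P$, the set $H\backslash G/P$ is finite, and $P$ contains a $\theta$-stable maximal split torus \cite{HW}. There are a compact set $C\subset G$ and finitely many split tori $A_i$, on which $\theta$ acts by inversion, such that \cite{BO}
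\begin{equation}\label{eq:polar}
G=\bigcup_iHA_iC.
\end{equation}
A unipotent element of $G^\theta$ lies in the image of a map $\SL_2(F)\to G^\theta$. So it belongs to $H$, and every character of $H$ is trivial on it.

A parabolic $P$ is \emph{$\theta$-split} if $\theta P$ is opposite to $P$. We then also call $L=P\cap\theta P$ $\theta$-split, and we put
\[L_H=L\cap H=P\cap H,\qquad\fb_L=\{\lambda\in\fa_L^*:\theta\lambda=-\lambda\},\qquad k(L)=\dim\fb_L.\]
The set $HP$ is open, and $(L,L_H)$ is a symmetric pair. Two $\theta$-split parabolics that are conjugate in $G$ lie in the same open orbit over $\bar F$, so they have the same $k(L)$.

The set $\cP^\theta(L)$ of $\theta$-split parabolics with Levi subgroup $L$ is in bijection with the chambers that the roots of $A_L$ cut out in $\fb_L$. It is stable under $P\mapsto\bar P$. The centralizer of a wall of this arrangement is a $\theta$-split Levi subgroup. An \emph{oriented wall} $\alpha$ is a wall, with centralizer $L_\alpha$, together with one of the two $\theta$-split parabolics of $L_\alpha$ with Levi subgroup $L$. The other one gives $-\alpha$. Each $P\in\cP^\theta(L)$ orients every wall by $P\cap L_\alpha$, and we call the resulting set of oriented walls $\Sigma^\theta(P)$.

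\section{A covariant functor taking $\pi$ to $\pi^h$}

\begin{thm}\label{thm:Phi}
For the Levi subgroups $L\supset A_0$ there are $\C$-linear self-equivalences $\Phi$ of $\hRep(L)$, taking $\hRep(L)_\fm$ to $\hRep(L)_{\fm^h}$, with the following properties.
\begin{enumerate}
\item There are natural isomorphisms $\Phi i_P\simeq i_{\bar P}\Phi$ and $\Phi r_P\simeq r_{\bar P}\Phi$.
\item For $\sigma$ of finite length there is a natural isomorphism $\Phi(\sigma\otimes\cO_{\fb,\nu})\simeq\Phi\sigma\otimes\cO_{\fb,-\nu}$. It takes multiplication by $x$ to multiplication by $x^-$.
\item $\Phi$ acts on $n$-morphisms for $n\in\cN$, compatibly with composition and with (1) and (2). For $n\in\cN\cap L$ it takes the operator $V(n)$ to $(\Phi V)(n)$. Consequently $\Phi\ell(n,u)=\ell(n,\Phi u)$.
\item Let $\sigma$ be irreducible, and suppose that $\fb$ is not contained in a wall of $\fa_L^*$. Then $\Phi$ takes the operator $J^\circ_{Q|P}$ on $i_P(\sigma\otimes\cO_{\fb,\nu})$ to $J^\circ_{\bar Q|\bar P}$.
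\item For $\pi\in\Irr(L)$ there is a nonzero invariant sesquilinear pairing $\Phi\pi\times\pi\to\C$. If $n\in\cN$ normalizes $L$ and $u:\pi\to\pi$ is a nonzero $n$-morphism, then $(\Phi u,u)$ multiplies this pairing by a positive number.
\end{enumerate}
\end{thm}
Here and below, identities between operators with poles are understood after clearing denominators.

\subsection{Maps between projective objects}
Fix $L$. Let $P$ be a parabolic of $L$ with Levi subgroup $M$, let $\rho$ be irreducible, unitary and cuspidal, and let $\mu\in\fa_M^*$. Put $R=\cO_{\fa_M^*,\mu}$ and
\[\Pi_P=\Pi(P,\rho,\mu)=i_P(\rho\otimes R).\]
The object $\rho\otimes R$ is a summand of a completion of Bernstein's projective generator of a cuspidal block. It is therefore projective, and its endomorphism ring is $R$. By second adjointness $\Pi_P$ is projective. We call these objects \emph{standard projectives}. Every object of $\hRep(L)$ has a presentation by finite sums of them.

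An isomorphism $u:\rho\to\rho'$ that is an $n$-morphism, with $n\in\cN\cap L$, gives an isomorphism
\[\ell(n,u\otimes n):\Pi(P,\rho,\mu)\to\Pi(nP,\rho',n\mu).\]
Let $W_0$ be the stabilizer of $(\rho,\mu)$ in $N_L(M)/M$. For each $w\in W_0$ fix such a pair $(n,u)$ with $\rho'=\rho$, and call the resulting operator $\ell_w$.

For adjacent $P,Q$, with $\Sigma(P)\setminus\Sigma(Q)=\{\beta\}$, we define a morphism $\tau_{Q|P}:\Pi_P\to\Pi_Q$. If $J_{Q|P}$ is regular at $\mu$, put $\tau_{Q|P}=J^\circ_{Q|P}$. Otherwise $t_\beta(\mu)=0$, the reflection $s$ lies in $W_0$, and we put
\begin{equation}\label{eq:tau}
\tau_{Q|P}=J^\circ_{Q|P}-c\,t_\beta^{-1}\ell_s,
\end{equation}
with the constant $c$ chosen to cancel the pole. For general $P,Q$, let $\tau_{Q|P}$ be the product of these maps along some minimal gallery.

\begin{lem}\label{lem:basis}
The maps $\tau_{Q|wP}\ell_w$, $w\in W_0$, form an $R$-basis of $\Hom_L(\Pi_P,\Pi_Q)$. After tensoring with $\Frac R$, the operators $J^\circ_{Q|wP}\ell_w$ also form a basis.
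\end{lem}
\begin{proof}
The module is torsion-free. By Frobenius reciprocity and the geometric lemma, its rank is at most $|W_0|$. Put $d(w)=\dim U_Q/(U_Q\cap U_{wP})$. This is the dimension of the Bruhat cell $P\backslash Pw^{-1}Q$, and the map $\phi\mapsto(J^\circ_{Q|wP}\ell_w\phi)(1)$ is supported on the closure of that cell.

Let $a=\sum f_wJ^\circ_{Q|wP}\ell_w$, with $f_w\in\Frac R$ not all zero. Among the $w$ with $f_w\neq0$, choose one with $d(w)$ maximal. Its cell misses the closures of the other cells that occur. Taking $\phi$ supported near $Pw^{-1}$, we get $(a\phi)(1)=f_w\xi$, where $\xi\in\rho\otimes R$ is arbitrary. So $a\neq0$, which proves the second assertion. Moreover, if $a$ maps $\Pi_P$ into $\Pi_Q$, then $f_w\in R$.

Now expand $\tau_{Q|wP}\ell_w$ and move all factors $\ell_s$ to the right. Each such factor deletes one step of the gallery and reflects a part of it. Hence $\tau_{Q|wP}\ell_w$ equals $J^\circ_{Q|wP}\ell_w$ plus a combination of the $J^\circ_{Q|w'P}\ell_{w'}$ with $d(w')<d(w)$. The first assertion follows by induction on $d$.
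\end{proof}

\subsection{Construction of $\Phi$}
Put $\Phi\Pi(P,\rho,\mu)=\Pi(\bar P,\rho,-\mu)$. On operators with denominators define
\[\Phi(x)=x^-\quad(x\in\Frac R),\qquad\Phi(J^\circ_{Q|P})=J^\circ_{\bar Q|\bar P},\qquad\Phi(\ell(n,u\otimes n))=\ell(n,u\otimes n).\]
By Lemma \ref{lem:basis}, all relations among these operators follow from three kinds.
\begin{itemize}
\item The operators $\ell$ compose in the obvious way. Those attached to one coset $nM$ are proportional, with factors independent of $P$ and $\mu$ because $\cN\cap M$ is compact.
\item The operators $\ell$ conjugate the others by transport of structure, and $J^\circ$ is $R$-linear.
\item $J^\circ_{Q'|Q}J^\circ_{Q|P}=\prod j^\circ_\beta\cdot J^\circ_{Q'|P}$, where the product is over the walls crossed twice.
\end{itemize}
All of them are preserved, the last by \eqref{eq:even}.

We check that $\Phi$ takes morphisms without denominators to morphisms without denominators. By Lemma \ref{lem:basis} it is enough to treat \eqref{eq:tau}. By induction in stages we may take $L=M_\beta$, so that $\bar P=sP$. Then
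\[\Phi(\tau_{Q|P})=J^\circ_{\bar Q|\bar P}+c\,t_\beta^{-1}\ell_s\]
is the conjugate by $\ell_s$ of the operator \eqref{eq:tau} at the point $-\mu$, so it has no pole.

Thus $\Phi$ is an involution of the category of standard projectives. It extends to a self-equivalence of $\hRep(L)$ by taking presentations.

\begin{proof}[Proof of Theorem \ref{thm:Phi}(1)--(4)]
A natural transformation of right exact functors may be defined, and compared with another one, on standard projectives.

(1) Parabolic induction takes standard projectives to standard projectives, and each of the three types of operators to the same type. This gives the first isomorphism. The second follows by adjunction.

(2) Let $E$ be a finite dimensional quotient of $\cO_{\fb,\nu}$. For a representation of an abelian group, let a superscript $-$ denote the same space with the inverse action. We have $\Pi_P\otimes E=i_P(\rho\otimes(R\otimes E))$, and $R\otimes E$ is finite and free over $\cO_{\fa_M^*,\mu+\nu}$. So $\Pi_P\otimes E$ is a sum of standard projectives, and
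\[\Phi(\Pi_P\otimes E)=i_{\bar P}(\rho\otimes(R\otimes E)^-)=\Phi\Pi_P\otimes E^-.\]
This is natural in $E$ and respects multiplication by $R$. It also respects $J^\circ$, $\ell$ and $\tau$, since $\cN\cap L$ acts trivially on $E$ and the $t_\beta$ with $\beta$ in $L$ vanish on $\fa_L^*$. Hence $\Phi(V\otimes E)\simeq\Phi V\otimes E^-$ naturally in $V$. Take $V=\sigma$ and pass to the inverse limit over $E$.

(3) The construction, together with the isomorphisms above, is invariant under conjugation by $\cN$. This defines $\Phi$ on $n$-morphisms. On a standard projective, $V(n)$ is the composite of transport of structure by $n$ with the inverse of an operator $\ell(n,u\otimes n)$, and $\Phi$ preserves both. In general, $\ell(n,u)$ is the $n$-morphism induced by $u$, followed by the action of $n^{-1}$.

(4) Write $\sigma$ as a quotient of $i_B\rho_\mu$, where $B$ is a parabolic of $L$. Then $i_P(\sigma\otimes\cO_{\fb,\nu})$ is a quotient of $\Pi(BU_P,\rho,\mu+\nu)$, and $J^\circ_{Q|P}$ is induced by $J^\circ_{BU_Q|BU_P}$. A denominator of the latter is a product of $t_\beta$ with $\beta$ outside $L$, so it has nonzero image in $\cO_{\fb,\nu}$. The claim follows from the definition of $\Phi$ and the naturality in (1) and (2).
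\end{proof}

\subsection{Irreducible representations}
For a finite length representation $V$ of $L_1$ and $\nu\in\fa_{L_1}^*$, let $V_{[\nu]}$ be the summand on which the exponents of $A_{L_1}$ have real part $\nu$.

\begin{lem}\label{lem:summand}
Let $\pi\in\Irr(L)$ have cuspidal support $(M,\rho_\mu)$ with $\mu\notin\fa_L^*$. Then there are a proper parabolic $P_1=L_1U_1$ of $L$ and $\nu\in\fa_{L_1}^*$ such that $\pi_1=r_{P_1}(\pi)_{[\nu]}$ is irreducible, and $\pi$ is the only $\pi'\in\Irr(L)$ with $r_{P_1}(\pi')_{[\nu]}\simeq\pi_1$. The conjugacy class of $(P_1,\nu)$ can be chosen to be invariant under all algebraic automorphisms of $L$ that fix $\pi$.
\end{lem}
\begin{proof}
Suppose $\pi$ is not essentially tempered. The Langlands classification realizes it as the unique irreducible subrepresentation of some $i_{P_1}\pi_1$. Here $\pi_1$ is essentially tempered, the real part $\nu$ of its central exponent is strictly antidominant, and these data are unique up to conjugacy. Moreover $r_{P_1}(i_{P_1}\pi_1)_{[\nu]}=\pi_1$, by the geometric lemma and Casselman's criterion; see \cite[XI.2]{BW}. Frobenius reciprocity gives the claim.

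The Aubert involution \cite{Aub} permutes the irreducible representations and preserves cuspidal supports. On Grothendieck groups it exchanges $r_P$ with $r_{\bar P}$. So the claim also holds if the Aubert dual of $\pi$ is not essentially tempered.

Finally, suppose both are essentially tempered. Then $\rho_\mu$ occurs in $r_P$ of one and in $r_{\bar P}$ of the other, for some $P$. By Casselman's criterion, the component of $\mu$ orthogonal to $\fa_L^*$ lies both in the cone spanned by $\Sigma(P)$ and in its negative. Hence $\mu\in\fa_L^*$, which was excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Phi}(5)]
We use induction on $\dim L$. Let $(M,\rho_\mu)$ be the cuspidal support of $\pi$.

Suppose $\mu\notin\fa_L^*$, and take $(P_1,\nu,\pi_1)$ from Lemma \ref{lem:summand}. By (1) and induction,
\[r_{\bar P_1}(\Phi\pi)_{[-\nu]}\simeq\Phi\pi_1\simeq\pi_1^h.\]
Casselman's pairing of Jacquet modules gives $r_{P_1}((\Phi\pi)^h)_{[\nu]}\simeq\pi_1$, so $(\Phi\pi)^h\simeq\pi$. This gives the pairing, which is unique up to a scalar. So $(\Phi u,u)$ multiplies it by some number $c$. By (3), $c$ is unchanged if we replace $(n,u)$ by $(nn_1,u\pi(n_1))$ with $n_1\in\cN\cap L$. We may therefore assume that $n$ preserves $(P_1,L_1,\nu)$. Then $u$ induces an $n$-automorphism $u_1$ of $\pi_1$. Casselman's pairing is canonical, so $(\Phi u_1,u_1)$ multiplies the induced pairing on $\Phi\pi_1\times\pi_1$ by $c$. By induction $c>0$.

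Suppose $\mu\in\fa_L^*$. By the compatibility with twists shown in the proof of (2), we may assume $\mu=0$. Choose functions $x_\beta$ with $x_{-\beta}=x_\beta^-$ and $(x_\beta x_{-\beta}j_\beta^\circ)(0)=1$, as follows: $x_\beta$ is a positive constant if $j_\beta$ is regular at $0$, and a positive multiple of $t_\beta$ otherwise. Let $\cJ_{Q|P}:i_P\rho\to i_Q\rho$ be the value at $0$ of
\[\prod_{\beta\in\Sigma(P)\setminus\Sigma(Q)}x_\beta\cdot J^\circ_{Q|P}.\]
These maps form a transitive, $\cN$-equivariant system of isomorphisms, and $\Phi\cJ_{Q|P}=\cJ_{\bar Q|\bar P}$. By Harish-Chandra's commuting algebra theorem \cite[Theorem 5.5.3.2]{Sil}, all maps between the representations $i_P\rho$ are spanned by composites of the $\cJ_{Q|P}$ and the $\ell(n,u)$. Hence the maps
\[\cJ_{P|\bar P}:\Phi(i_P\rho)=i_{\bar P}\rho\to i_P\rho\]
define an $\cN$-equivariant natural isomorphism from $\Phi$ to the identity on these representations and their direct summands. The unitary representation $\pi$ is such a summand. So we can identify $(\Phi\pi,\Phi u)$ with $(\pi,u)$. The pairing is then the inner product, which $u$ multiplies by a positive number.
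\end{proof}

\section{A presentation of $\ind_H^G\chi^{-1}$}
In Sections 4 and 5, $(G,H)$ is a symmetric pair and $\psi=\chi^{-1}$ is unitary. Put $\cS=\ind_H^G\psi$, and $\cS_L=\ind_{L_H}^L\psi$ for $\theta$-split $L$. These carry invariant inner products.

Let $v(l)$ be the restriction of $v_L(l)$ to $\fb_L$, and let $\Lambda_L=v(L)$. This is a lattice of rank $k(L)$. The map $v$ is trivial on $L_H$, so $\cS_L$ is graded by $\Lambda_L$. For $\lambda\in\fb_{L,\C}$, multiplication by $e^{\ip{\lambda,v}}$ is an isomorphism $(\cS_L)_\lambda\simeq\cS_L$. Let $\Gamma_L\subset A_L$ be the group of values at a fixed uniformizer of the cocharacters inverted by $\theta$. Then $v$ embeds $\Gamma_L$ in $\Lambda_L$ with finite index.

\subsection{The Bernstein maps}
Let $P=LU$ be $\theta$-split. On the functions in $\cS$ supported in the open set $H\bar P$, consider the map
\[f\longmapsto\Big(l\mapsto\delta_{\bar P}(l)^{1/2}\int_{\bar U}f(l\bar u)\,d\bar u\Big).\]
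It identifies their Jacquet module with $\cS_L$. So $\cS_L\subset r_{\bar P}\cS$, and second adjointness gives a map
\[e_P:i_P\cS_L\to\cS.\]
Up to positive constants, these maps are compatible with conjugation by $H$ and with induction in stages. They commute with twisting by $\fb_{G,\C}$, so they respect the gradings by $\Lambda_G$.

Let $a\in\Gamma_L$ strictly contract $U$. Let $\bar U_0\subset\bar U$ be a compact open subgroup with $a^{-1}\bar U_0a\subset\bar U_0$. For $\varphi\in\cS_L$, let $[\varphi]\in i_P\cS_L$ be the function that is supported on $P\bar U_0$ and equals $\varphi$ on $\bar U_0$.

\begin{lem}\label{lem:isometry}
There is $c>0$ such that, for all $\varphi,\varphi'\in\cS_L$,
\[\ip{e_P[a^{-m}\varphi],e_P[a^{-m}\varphi']}=c\ip{\varphi,\varphi'}\qquad\text{for }m\gg0.\]
\end{lem}
\begin{proof}
Let $f_\varphi\in\cS$ be supported on $HL\bar U_0$, with $f_\varphi(l\bar u)=\delta_{\bar P}(l)^{-1/2}\varphi(l)$ for $\bar u\in\bar U_0$. Then $\ip{f_\varphi,f_{\varphi'}}=c\ip{\varphi,\varphi'}$ for a constant $c>0$. By the definition of $e_P$, the vectors $e_P[\varphi]$ and $f_\varphi$ have the same image in $r_{\bar P}\cS$. So for $m\gg0$ their difference is killed by applying $a^{-m}$ and then averaging over $\bar U_0$. This operation takes $[\varphi]$ to $[a^{-m}\varphi]$ and $f_\varphi$ to $f_{a^{-m}\varphi}$, up to the common factor $\delta_{\bar P}(a^{-m})^{1/2}$. Hence $e_P[a^{-m}\varphi]=f_{a^{-m}\varphi}$.
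\end{proof}

\subsection{The cuspidal part}
Let $\cS^e$ be the sum of the images of the $e_P$ with $P\neq G$. Let $\cS^c$ be its orthogonal complement in $\cS$. Both are graded.

\begin{prop}\label{prop:cusp}
\begin{enumerate}
\item We have $\cS=\cS^c\oplus\cS^e$. In each graded piece of $\cS^c$, the vectors fixed by a compact open subgroup form a finite dimensional space.
\item We have $\cS=\sum_Pe_P(i_P\cS_L^c)$, and $\cS$ is locally finitely generated.
\item No nonzero subrepresentation of $\cS^e$ is supported on a single orbit in $\Omega(G)$ of the group of unramified characters of $G$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We first show that any $f\in\Ind_H^G\psi$ orthogonal to $\cS^e$ has compact support modulo $HA_G$. Suppose not. By \eqref{eq:polar}, after translating $f$, there is a sequence $a_m$ in some $A_i$ that tends to infinity modulo $A_G$ and has $f(a_m)\neq0$. Pass to a subsequence along which the absolute value of each root of $A_i$ converges in $[0,\infty]$. The roots with finite limit define a proper $\theta$-split parabolic $P=LU$.

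There is a compact open subgroup $C\subset\bar P$ that fixes every $a_mf$, with $\psi$ trivial on $H\cap C$. Let $f'\in\cS$ be supported on $HC$ and equal to $1$ on $C$. Its image in $r_{\bar P}(\cS/\cS^e)$ is zero, so its average over some compact subgroup $\bar U'\subset\bar U$ lies in $\cS^e$. For large $m$ the group $\bar U'$ fixes $a_mf$. Then $0=\ip{a_mf,f'}\doteq f(a_m)$, a contradiction.

Now fix a degree $x$ and a compact open subgroup $K'$. By what we just proved, the full dual of $(\cS_x/\cS^e_x)^{K'}$ is the complex conjugate of $(\cS^c_x)^{K'}$. The latter space has countable dimension, so both spaces are finite dimensional. Since $\cS^c\cap\cS^e=0$, comparing dimensions gives (1).

(2) The first claim follows from (1) by induction. The $K'$-fixed vectors of $\cS_L^c$ form a finite $\C[\Gamma_L]$-module, and there are finitely many $H$-classes of $P$. This gives the second claim.

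(3) Let $V\subset\cS$ be the largest subrepresentation supported on the given orbit. It is stable under twisting, hence graded. By (2), $V^{K'}$ is finite over $\C[A_G]$. Since $A_G\cap H$ acts by scalars, it is finite over $\C[\Gamma_G]$. So each $V_x^{K'}$ is finite dimensional, and the orthogonal projection $T:\cS\to V$ exists. We show that $T\circ e_P=0$ for $P\neq G$, which gives $V\subset\cS^c$.

Let $f'\in\cS_x$ be supported in $H\bar P$, and fixed by a group $K'$ with an Iwahori factorization. Choose $a\in\Gamma_L$ strictly contracting $U$, with $v_G(a)=0$. For compact $C\subset\bar P$, the sets $a^{-m}Ca^m$ stay bounded as $m\to\infty$, while $Ha^m$ tends to infinity in $H\backslash G$. So for large $m$ we have $\ip{f',a^mf}=0$ for all $f\in V_x^{K'}$. Thus the $K'$-average of $a^{-m}Tf'$ vanishes, and so $Tf'$ has zero image in $r_{\bar P}V$. By adjunction $T\circ e_P=0$.
\end{proof}

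The module $\cS_L^c$ is free over $\C[\Gamma_L]$, so it is pure of dimension $k(L)$. For a unitary character $\omega$ of $\Gamma_L$, let $\cS_L^c(\omega)$ be its module of $\omega$-coinvariants. We embed it in $\Ind_{L_H}^L\psi$ by $f\mapsto\sum_\gamma\omega(\gamma)^{-1}\gamma f$. It is admissible and unitary, hence semisimple. There is an $L$-map
\begin{equation}\label{eq:iota}
\cS_L^c(\omega)\otimes\C[\Lambda_L]\to\cS_L^c,\qquad f\otimes[x]\mapsto f\cdot1_{\{v=-x\}}.
\end{equation}
Let $\nu\in\fb_L$ and put $\cO_\nu=\cO_{\fb_L,\nu}$. Complete the source at $\nu$, and the target at the character $\omega e^{\ip{\nu,v}}$ of $\Gamma_L$. On fixed vectors of a compact open subgroup, we get a map of finite free $\cO_\nu$-modules. Modulo the maximal ideal it is a multiple of the bijection $f\mapsto fe^{\ip{\nu,v}}$. So it is an isomorphism, and
\begin{equation}\label{eq:cuspcomp}
\bigoplus_{\fn\in\Omega(L)}\hat\cS^c_{L,\fn}=\bigoplus_\omega\bigoplus_{\nu\in\fb_L}\cS_L^c(\omega)\otimes\cO_\nu.
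\end{equation}

\subsection{Far from the unitary axis}
Let $P=LU$ be any parabolic. Consider a sequence $\fn_j=(M,(\rho_j)_{\mu_j})$ in one component of $\Omega(L)$. We say that it \emph{escapes along $P$} if $t_\beta(\mu_j)$ is bounded for the roots $\beta$ in $L$ and tends to $+\infty$ for the roots in $U$. Let $\fm_j\in\Omega(G)$ be the image of $\fn_j$.

\begin{prop}\label{prop:far}
Let $P_i=L_iU_i$, $1\leq i\leq r$, represent the $H$-classes of $\theta$-split $G$-conjugates of $P$, and identify $\Omega(L_i)$ with $\Omega(L)$. If $\fn_j$ escapes along $P$, then for large $j$:
\begin{enumerate}
\item $i_P:\hRep(L)_{\fn_j}\to\hRep(G)_{\fm_j}$ is an equivalence;
\item the maps $e_{P_i}$ give an isomorphism $\bigoplus_ii_{P_i}\hat\cS_{L_i,\fn_j}\simeq\hat\cS_{\fm_j}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For large $j$, a Weyl element that fixes $\mu_j$ lies in $L$. By Lemma \ref{lem:basis}, $i_P$ is then fully faithful on standard projectives. The rank one intertwining operators for roots outside $L$ are invertible at $\mu_j$, so $\Pi_Q\simeq\Pi_{(Q\cap L)U}$ for every $Q$. Thus every standard projective at $\fm_j$ is in the essential image.

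(2) The inverse of the equivalence is the $\fn_j$-component of $r_{\bar P}$. The $\bar P$-orbits on $H\backslash G$ filter $r_{\bar P}\cS$, and the orbits that correspond to $\theta$-split parabolics give the submodule $\bigoplus_i\cS_{L_i}$. It remains to show that the piece of any other orbit has no irreducible quotient $\sigma_j$ with cuspidal support $\fn_j$, for large $j$.

Suppose such $\sigma_j$ exist along a subsequence. After conjugating, we may assume that the orbit is $HQ$, where $Q=\bar P$, and that $L$ contains a $\theta$-stable maximal split torus. Inflate $\tilde\sigma_j$ to $Q$. By Frobenius reciprocity, it has a nonzero functional on which $Q\cap H$ acts by a character. This character is independent of $j$ and trivial on unipotent elements.

The group $L\cap\theta Q$ is a parabolic of $L$, with Levi subgroup $L'=L\cap\theta L$ and radical $U'=L\cap\theta\bar U$. For $X\in\mathrm{Lie}\,U'$, the element $\exp(X+\theta X)$ of $Q\cap H$ is unipotent and projects to $\exp X\in L$. So the functional factors through the Jacquet module along $U'$. Therefore one of the $A_{L'}$-exponents of that module has a fixed restriction to $A_{L'}\cap H$.

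The real parts of these exponents are $-\nu_j+O(1)$, where $\nu_j$ is the projection of $\mu_j$ to $\fa_L^*$. Hence $\nu_j+\theta\nu_j$ is bounded. So $\theta$ exchanges the roots in $U$ with those in $\bar U$. This means that $Q$ is $\theta$-split, a contradiction.
\end{proof}

\subsection{Scattering operators}
\emph{From here to the end of Section 5.1 we assume that $\cH_\chi=\End_G(\cS)$ is commutative.} Then every $\End_G(\hat\cS_\fm)$ is commutative.

\begin{lem}\label{lem:inherit}
For every $\theta$-split $L$, the algebra $\End_L(\cS_L)$ is commutative.
\end{lem}
\begin{proof}
Choose $P\in\cP^\theta(L)$, and $\nu_0\in\fb_L$ in its chamber. For $\fn\in\Omega(L)$, the twists $\fn_j$ of $\fn$ by $j\nu_0$ escape along $P$, and $\hat\cS_{L,\fn_j}$ is a twist of $\hat\cS_{L,\fn}$. By Proposition \ref{prop:far}, $\End_L(\hat\cS_{L,\fn})$ is the endomorphism algebra of a direct summand of $\hat\cS_{\fm_j}$. So it is commutative for every $\fn$.
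\end{proof}

By \eqref{eq:cuspcomp}, each $\cS_L^c(\omega)$ is therefore multiplicity free. Let $\mathcal C_L$ be the set of irreducible subspaces of all the $\cS_L^c(\omega)$. It is stable under twisting by $\sqrt{-1}\,\fb_L$. Up to such twists, only finitely many of its members lie in a given block.

An element $h\in N_H(L)$ acts on $\cS_L$ by $(hf)(l)=\psi(h)f(h^{-1}lh)$. It maps $i_P\cS_L$ to $i_{hP}\cS_L$ by $\phi\mapsto h(\phi(h^{-1}\,\cdot))$. Rescale the latter map by a positive constant so that $e_{hP}\circ h=e_P$. This gives an action of the finite group $W_L=N_H(L)/L_H$ on $\bigoplus_{P\in\cP^\theta(L)}i_P\cS_L$. The group $W_L$ also permutes $\mathcal C_L$.

Fix $\sigma\in\mathcal C_L$. Put $D=\C[\Lambda_L]$, viewed as a ring of functions on $\fb_{L,\C}$, and put $I_P=i_P(\sigma\otimes D)$. We also write $e_P:I_P\to\cS$ for the map obtained by composing with \eqref{eq:iota}.

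\begin{prop}\label{prop:scatter}
Let $P,Q\in\cP^\theta(L)$.
\begin{enumerate}
\item There is a unique $n_{Q|P}\in(\Frac D)^\times$ such that $N_{Q|P}=n_{Q|P}J_{Q|P}$ has the following property. For some nonzero $b\in D$, the operator $bN_{Q|P}$ maps $I_P$ into $I_Q$, and
\[e_P\circ b=e_Q\circ bN_{Q|P}.\]
We call such a $b$ a \emph{denominator}. The operators $N_{Q|P}$ are transitive, $W_L$-equivariant and compatible with unitary twists of $\sigma$.
\item We have $n_{P|Q}\doteq n_{Q|P}^*$.
\item For each oriented wall $\alpha$ there is $n_\alpha\in\Frac D$, invariant under translation along the wall, such that
\[n_{Q|P}\doteq\prod_{\alpha\in\Sigma^\theta(P)\setminus\Sigma^\theta(Q)}n_\alpha.\]
If $P$ and $Q$ are adjacent, some denominator is invariant under translation along their common wall.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The $D$-module $E=\Hom_G(I_P,\cS)$ is finite. Take $\nu=j\nu_0$, with $\nu_0$ in the chamber of $P$ and $j$ large. By Proposition \ref{prop:far} and \eqref{eq:cuspcomp}, $e_P$ identifies $i_P(\sigma\otimes\cO_\nu)$ with a direct summand of a completion of $\cS$, and this summand has endomorphism ring $\cO_\nu$. By commutativity, it has no nonzero map to a complement. So the completion of $E$ at $\nu$ is free with basis $e_P$. Thus $E$ has rank one and $e_P$ is not torsion.

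The same holds for $Q$, and $J_{P|Q}J_{Q|P}$ is a nonzero scalar $j_{Q|P}\in\Frac D$. Hence $e_P$ and $e_QJ_{Q|P}$ are two nonzero vectors of the line $E\otimes\Frac D$. This gives existence and uniqueness. The remaining claims follow from uniqueness.

(2) The center $Z$ acts on $I_P$ and $I_Q$ through a subring $Z'\subset D$, over which $D$ is finite. The involution of $Z$ that gives adjoints in unitary representations induces $*$ on $Z'$. Clearing denominators in the separability idempotent of $\Frac D$ over $\Frac Z'$, we find $y=\sum y_i\otimes y_i'\in D\otimes_{Z'}D$ with
\[(x\otimes1)y=(1\otimes x)y\quad(x\in D),\qquad y_0:=\sum y_iy_i'\neq0.\]
The sesquilinear form
\[B_P(\phi,\phi')=\sum_i\ip{e_P(y_i\phi),e_P(y_i'^*\phi')}\]
on $I_P$ is then well defined and $G$-invariant, and $B_P(x\phi,\phi')=B_P(\phi,x^*\phi')$. So it factors through the finite $D$-module $(I_P\otimes_D\overline{I_P})_G$, where $D$ acts on $\overline{I_P}$ through $*$.

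The standard pairing of $i_P\sigma_\lambda$ with $i_P\sigma_{-\bar\lambda}$ defines a surjection $\{\,,\}$ from this module onto $D$. Its kernel is torsion, because $i_P\sigma_\nu$ is irreducible by Proposition \ref{prop:far}(1). After multiplying $y$ by a nonzero element of $D$, we therefore have $B_P(\phi,\phi')=\kappa_P(\{\phi,\phi'\})$ for a linear form $\kappa_P$ on $D$. We use the same $y$ for $P$ and $Q$.

To compute $\kappa_P$, take a nonzero $\varphi\in\sigma\otimes1$. For $x\in D$ and a monomial $z\in\Lambda_L$ we have $\{[xz\varphi],[z\varphi]\}\doteq x$. The form $B_P$ is unchanged when $\varphi$ is replaced by $a^{-m}\varphi$, so Lemma \ref{lem:isometry} evaluates $B_P([xz\varphi],[z\varphi])$ by inner products in $\cS_L$. Average over representatives $z$ of $\Lambda_L/\Gamma_L$. We get
\[\kappa_P(x)=c_P\,\mathrm{CT}(y_0x),\qquad c_P>0,\]
where $\mathrm{CT}$ is the constant term of a Laurent polynomial.

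Let $b$ be a denominator. Then $B_P(b\phi,b\phi')=B_Q(bN_{Q|P}\phi,bN_{Q|P}\phi')$. By the adjunction formula for $J_{Q|P}$, this gives $n_{Q|P}n_{Q|P}^*j_{Q|P}\doteq1$. Transitivity gives $n_{Q|P}n_{P|Q}j_{Q|P}=1$, and (2) follows.

(3) By Lemma \ref{lem:inherit}, part (1) applies to $L_\alpha$ and its two parabolics $\alpha,-\alpha$. Let $n_\alpha$ be the resulting function. The maps $e$ and $J$ for $L_\alpha$ respect the grading by $\Lambda_{L_\alpha}$. Taking a homogeneous component of the relation in (1), we see that $n_\alpha$ and some denominator involve only the lattice $\ker(\Lambda_L\to\Lambda_{L_\alpha})$. So they are invariant along the wall. Induction in stages gives (3) for adjacent $P,Q$. The general case follows by taking a minimal gallery.
\end{proof}

\subsection{Generators and relations}
For $\theta$-split $L$, put $\cF_L=\bigoplus_{P\in\cP^\theta(L)}i_P\cS_L^c$. Let $\cR_L\subset\cF_L$ be spanned by
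\begin{itemize}
\item the vectors $w\phi-\phi$, for $w\in W_L$ and $\phi\in\cF_L$;
\item the images of the vectors $b\phi-bN_{Q|P}\phi$, for all $\sigma\in\mathcal C_L$, all $P,Q$, all denominators $b$ and all $\phi\in I_P$.
\end{itemize}
Let $\cM_L$ be the quotient of $\cF_L/\cR_L$ by its largest subrepresentation of dimension $<k(L)$. The maps $e_P$ define a map $\cF_L/\cR_L\to\cS$. Up to canonical isomorphism, all this depends only on the $H$-class of $L$.

\begin{thm}\label{thm:pres}
The maps $e_P$ induce an isomorphism $\bigoplus_L\cM_L\simeq\cS$, where $L$ runs over the $H$-classes of $\theta$-split Levi subgroups.
\end{thm}
\begin{proof}
Let $\cS^{(k)}\subset\cS$ be the sum of the images of the $\cF_L$ with $k(L)=k$. Define $\cS_{L'}^{(k)}\subset\cS_{L'}$ in the same way. By Proposition \ref{prop:cusp}(2), $\cS=\sum_k\cS^{(k)}$.

\emph{Step 1: generators at an escaping sequence.} Let $\fn_j$ escape along a parabolic $P'$. By \eqref{eq:cuspcomp}, the completion of $\cF_L$ at $\fm_j$ is a sum of modules $i_P(\sigma\otimes\cO_\nu)$. Let $j$ be large, and consider one such summand.

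Conjugate $(P',\fn_j)$ so that $\fn_j$ is represented by the cuspidal support $(M,\rho_\mu)$ of $\sigma_\nu$. Call the resulting parabolic $P''=L''U''$. Only finitely many $\sigma$ occur up to unitary twist, so $\mu-\nu$ is bounded independently of $j$. Thus the roots in $L''$ are those on which $\nu$ is bounded, and the roots in $U''$ are those on which it is large and positive. Since $\nu\in\fb_L$, it follows that $L\subset L''$ and that $P''$ is $\theta$-split.

The parabolic $Q=(P\cap L'')U''$ lies in $\cP^\theta(L)$. It is separated from $P$ only by walls that are far from $\nu$. The denominators in Proposition \ref{prop:scatter}(3) are Laurent polynomials in one variable, so for these walls they do not vanish at $\nu$. Hence, modulo $\cR_L$, the summand $i_P(\sigma\otimes\cO_\nu)$ lies in the image of $i_Q(\sigma\otimes\cO_\nu)$. After conjugating by $H$, we may take $P''$ to be one of the parabolics $P_i$ of Proposition \ref{prop:far}. That proposition now gives
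\begin{equation}\label{eq:Sk}
\hat\cS^{(k)}_{\fm_j}\simeq\bigoplus_ii_{P_i}\hat\cS^{(k)}_{L_i,\fn_j}.
\end{equation}

\emph{Step 2: $\cS^{(k)}$ is pure of dimension $k$.} We use induction on $\dim G$, which Lemma \ref{lem:inherit} permits. For $k=k(G)$ we have $\cS^{(k)}=\cS^c$, which is pure. For larger $k$ we have $\cS^{(k)}\subset\cS^e$. Suppose that it has a nonzero subrepresentation with irreducible support $Y$ of dimension $<k$.

By Proposition \ref{prop:cusp}(3), $Y$ is not contained in a single orbit of unramified twists. A bounded regular function on an irreducible affine variety is constant. So the real parts $\mu$ of the points of $Y$ are unbounded modulo $\fa_G^*$. Passing to a subsequence, we find points $\fm_j\in Y$ that come from a sequence escaping along a proper parabolic. The left side of \eqref{eq:Sk} then has a nonzero subobject of dimension $<k$. The right side is pure of dimension $k$ by induction. This is a contradiction.

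It follows that the sum of the $\cS^{(k)}$ is direct, and that we have surjections
\[\cM^{(k)}:=\bigoplus_{k(L)=k}\cM_L\longrightarrow\cS^{(k)}.\]

\emph{Step 3: injectivity.} Suppose the kernel of this map is nonzero. Then it has dimension $k$. So its support contains the cuspidal supports of a whole family $i_P\sigma_\lambda$, $\lambda\in\fb_{L,\C}$, with $k(L)=k$. Take $\lambda=j\nu_0$, escaping along $P$, and apply Step 1. All the $L_i$ have $k(L_i)=k$, so a $\theta$-split Levi subgroup of $L_i$ with the same value of $k$ equals $L_i$. Hence $\hat\cM^{(k)}_{\fm_j}$ is a quotient of $\bigoplus_ii_{P_i}\hat\cS^c_{L_i,\fn_j}$. This sum injects into $\hat\cS_{\fm_j}$ by Proposition \ref{prop:far}. So the kernel vanishes at $\fm_j$, a contradiction.
\end{proof}

\section{$\cH_\chi$ commutative implies equality of the multiplicities}
\subsection{The functor $\Phi$ preserves the presentation}
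Fix $\sigma\in\mathcal C_L$ and $\nu\in\fb_L$, and let $W\subset W_L$ be the stabilizer of $(\sigma,\nu)$. Put $\hat I_P=i_P(\sigma\otimes\cO_\nu)$, and choose $P_0\in\cP^\theta(L)$. The operators $T_w=N_{P_0|wP_0}\circ w$ define a semilinear action of $W$ on $\hat I_{P_0}\otimes\Frac\cO_\nu$. Put
\[T=\sum_{w\in W}T_w,\qquad\cM(\sigma,\nu)=\sum_{P\in\cP^\theta(L)}TN_{P_0|P}\hat I_P\ \subset\ \hat I_{P_0}\otimes\Frac\cO_\nu.\]
Up to isomorphism, $\cM(\sigma,\nu)$ does not depend on $P_0$.

Once the nonzero elements of $\cO_\nu^W$ are inverted, the relations in $\cR_L$ identify all the $\hat I_P$ with $\hat I_{P_0}$, and then pass to $W$-coinvariants. The operator $T$ identifies coinvariants with invariants. The part of dimension $<k(L)$ is the $\cO_\nu^W$-torsion. So Theorem \ref{thm:pres} and \eqref{eq:cuspcomp} give
\begin{equation}\label{eq:decomp}
\bigoplus_\fm\hat\cS_\fm\simeq\bigoplus_{L}\ \bigoplus_{(\sigma,\nu)\in(\mathcal C_L\times\fb_L)/W_L}\cM(\sigma,\nu).
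\end{equation}

\begin{prop}\label{prop:key}
$\Phi\cM(\sigma,\nu)\simeq\cM(\sigma,-\nu)$.
\end{prop}
\begin{proof}
After conjugating all the data by an element of $G$, we may assume that $L\supset A_0$. Since $\sigma$ is unitary, Theorem \ref{thm:Phi}(5) gives an isomorphism $\Phi\sigma\simeq\sigma$, which we fix. Then
\[\Phi\hat I_P=\hat I'_{\bar P}:=i_{\bar P}(\sigma\otimes\cO_{-\nu}).\]
By the \emph{phase} of a unit of $\cO_{\pm\nu}$ we mean the class of its constant term in $\C^\times/\mathbb R_{>0}$.

\emph{Step 1: the action of $W$.} Represent $w\in W$ by $h\in N_H(L)$, and write $h=nl$ with $n\in\cN$ and $l\in L$. Then $w:\hat I_P\to\hat I_{wP}$ is the product of $\ell(n,u\otimes n)$, for some $n$-morphism $u:\sigma\to\sigma$, and a real exponential in $\lambda$ coming from $l$. The exponential has trivial phase, since $\nu$ is real. By Theorem \ref{thm:Phi}(5), applied to the inner product of $\sigma$, we have $\Phi u\doteq u$. So by Theorem \ref{thm:Phi}(3), $\Phi(w)$ equals $w$ times a unit of trivial phase.

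\emph{Step 2: the scattering operators.} By \eqref{eq:Jcirc} and Proposition \ref{prop:scatter}(3),
\[N_{Q|P}\doteq\prod_{\alpha\in\Sigma^\theta(P)\setminus\Sigma^\theta(Q)}m_\alpha\cdot J^\circ_{Q|P},\qquad m_\alpha(\lambda)=n_\alpha(\lambda)\prod_\beta g_\beta(\mu+\lambda).\]
Here $(M,\rho_\mu)$ is the cuspidal support of $\sigma$, and $\beta$ runs over the reduced roots in the radical of the parabolic $\alpha$. The product over $\beta$ is the same for $\alpha$ and $-\alpha$. It is fixed by $*$, because $(M,\rho_{-\mu})$ also represents the cuspidal support of $\sigma\simeq\sigma^h$. So Proposition \ref{prop:scatter} gives
\begin{equation}\label{eq:m}
m_{-\alpha}\doteq m_\alpha^*,\qquad m_{w\alpha}(w\lambda)\doteq m_\alpha(\lambda)\quad(w\in W).
\end{equation}
By Theorem \ref{thm:Phi}(2) and (4),
\begin{equation}\label{eq:PhiN}
\Phi(N_{Q|P})\doteq\prod_{\alpha\in\Sigma^\theta(P)\setminus\Sigma^\theta(Q)}c_\alpha\cdot N_{\bar Q|\bar P},\qquad c_\alpha(\lambda)=\frac{m_\alpha(-\lambda)}{m_{-\alpha}(\lambda)}\doteq\frac{m_\alpha(-\lambda)}{\overline{m_\alpha(-\bar\lambda)}}.
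\end{equation}
The function $m_\alpha$ is a meromorphic function of a single real linear form. So in the last fraction, the numerator and denominator have the same order at every real point. Hence $c_\alpha$ is a unit of $\cO_{-\nu}$. Let $\epsilon_\alpha$ be its phase.

Applying $\Phi$ to $N_{P|Q}N_{Q|P}=1$ gives $\epsilon_\alpha\epsilon_{-\alpha}=1$. By \eqref{eq:m}, $\epsilon_{w\alpha}=\epsilon_\alpha$. If $w\alpha=-\alpha$ for some $w\in W$, then $w$ acts by $-1$ on the quotient of $\fb_L$ by the wall. In that case $m_{-\alpha}\doteq m_\alpha^-$ by \eqref{eq:m}, so $\epsilon_\alpha=1$.

We can therefore write $\epsilon_\alpha=\zeta_\alpha/\zeta_{-\alpha}$ with $\zeta$ invariant under $W$. To do so, choose one orbit from each pair of distinct opposite $W$-orbits. Put $\zeta=\epsilon$ on the chosen orbits and $\zeta=1$ elsewhere. Then for every $w\in W$,
\begin{equation}\label{eq:phase}
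\prod_{\alpha\in\Sigma^\theta(wP_0)\setminus\Sigma^\theta(P_0)}\epsilon_\alpha=\prod_{\alpha\in\Sigma^\theta(wP_0)}\zeta_\alpha\Big/\prod_{\alpha\in\Sigma^\theta(P_0)}\zeta_\alpha=1.
\end{equation}

\emph{Step 3: conclusion.} Let $T'_w$ and $T'$ be the operators attached to $(\sigma,-\nu)$ and $\bar P_0$. By Step 1, \eqref{eq:PhiN} and \eqref{eq:phase}, we have $\Phi(T_w)=z_wT'_w$ with units $z_w$ of trivial phase. They satisfy $z_{ww'}=z_w\,w(z_{w'})$. The sum $z=\sum_wz_w$ has positive constant term, so it is a unit, and $z_w=z/w(z)$. Hence $\Phi(T)=zT'z^{-1}$.

After clearing denominators, $\cM(\sigma,\nu)$ is the image of a morphism $\bigoplus_P\hat I_P\to\hat I_{P_0}$. The functor $\Phi$ preserves images, and units preserve each $\hat I'_{\bar P}$. By \eqref{eq:PhiN} we get
\[\Phi\cM(\sigma,\nu)\simeq\sum_PzT'z^{-1}\Phi(N_{P_0|P})\hat I'_{\bar P}=z\sum_PT'N_{\bar P_0|\bar P}\hat I'_{\bar P}.\]
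Since $P\mapsto\bar P$ permutes $\cP^\theta(L)$, the last sum is $\cM(\sigma,-\nu)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
\begin{thm}\label{thm:main}
Let $(G,H)$ be a symmetric pair and $\chi$ a unitary character of $H$.
\begin{enumerate}
\item If $\cH_\chi$ is commutative, then $\Phi\hat\cS_\fm\simeq\hat\cS_{\fm^h}$ for all $\fm\in\Omega(G)$, and $d_{H,\chi}(\pi)=d_{H,\chi^{-1}}(\tilde\pi)$ for all $\pi\in\Irr(G)$.
\item If $(G,H,\chi)$ satisfies GP2, then it satisfies GP1.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The involution $(\sigma,\nu)\mapsto(\sigma,-\nu)$ commutes with $W_L$. So the first claim follows from \eqref{eq:decomp} and Proposition \ref{prop:key}. Let $\fm$ be the cuspidal support of $\tilde\pi$. Since $\Phi\tilde\pi\simeq\bar\pi$,
\[d_{H,\chi}(\pi)=\dim\Hom_G(\hat\cS_\fm,\tilde\pi)=\dim\Hom_G(\hat\cS_{\fm^h},\bar\pi)=\dim\Hom_G(\cS,\bar\pi).\]
By complex conjugation, the last number is $\dim\Hom_G(\ind_H^G\chi,\pi)=d_{H,\chi^{-1}}(\tilde\pi)$.

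(2) GP2 implies GP3, so $\cH_\chi$ is commutative by \cite[Theorem D]{Hen}. By (1), GP2 now reads $d_{H,\chi}(\pi)^2\leq1$.
\end{proof}

\begin{cor}\label{cor:GK}
Let $(G,H)$ be a symmetric pair and $\chi$ a unitary character of $H$. Let $\varsigma$ be an anti-involution of $G$ that preserves $H$ and $\chi$, and that fixes every $(H,\chi^{-1})\times(H,\chi)$-equivariant distribution on $G$. Then $d_{H,\chi}(\pi)\leq1$ for all $\pi\in\Irr(G)$. If $d_{H,\chi}(\pi)=1$, then $\tilde\pi$ is isomorphic to $g\mapsto\pi(\varsigma(g)^{-1})$.
\end{cor}
\begin{proof}
The Gelfand--Kazhdan criterion gives GP2. Its proof gives the stated isomorphism whenever both $d_{H,\chi}(\pi)$ and $d_{H,\chi^{-1}}(\tilde\pi)$ are nonzero; see \cite[Appendix A]{Hen}. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{GP1, GP2 and GP3 are distinct in general}
Let $n\geq3$. Consider the following subgroups $B\subset\GL_3(F)$ and $P\subset\GL_n(F)$, with their algebraic modular characters:
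\[B=\left\{\begin{pmatrix}t_1&0&*\\0&1&0\\0&0&t_3\end{pmatrix}\right\},\quad\Delta_1=\frac{t_1}{t_3},\qquad P=\left\{\begin{pmatrix}a&*\\0&g\end{pmatrix}:g\in\GL_{n-1}(F)\right\},\quad\Delta_2=\frac{a^{n-1}}{\det g}.\]
Put $G_n=\GL_3(F)\times\GL_n(F)$ and
\[H_n=\{(b,p)\in B\times P:\Delta_1(b)\Delta_2(p)=1\}.\]
As an algebraic group, $H_n$ is an extension of $P$ by $\ker\Delta_1$, so it is connected. The determinant of its adjoint action is $\Delta_1\Delta_2=1$, so it is unimodular.

\begin{thm}\label{thm:counter}
The triple $(G_n,H_n,1)$ satisfies GP3 and does not satisfy GP1. It satisfies GP2 if and only if $n$ is even.
\end{thm}

The first factor produces multiplicity two, but only for special characters of $B$. For even $n$, the second factor ensures that the contragredient is not distinguished at exactly those characters.

For $\pi_1\in\Irr(\GL_3(F))$ and a character $\omega$ of $F^\times$, put $m(\pi_1,\omega)=\dim\Hom_B(\pi_1,\omega\circ\Delta_1)$. Fix a unitary cuspidal $\rho\in\Irr(\GL_2(F))$. Let $\pi_0=1\times\rho\simeq\rho\times1$, an irreducible tempered representation of $\GL_3(F)$.

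\begin{lem}\label{lem:GL3}
\begin{enumerate}
\item We always have $m(\pi_1,\omega)\leq2$. If $\omega^2\neq|\cdot|^2$, then $m(\pi_1,\omega)\leq1$, with equality for tempered $\pi_1$.
\item If $\eta^2=1$, then $m(\eta\pi_0,\eta|\cdot|)=2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $B$ is a Borel subgroup of a conjugate of the standard $\GL_2(F)\subset\GL_3(F)$. So
\[m(\pi_1,\omega)=\dim\Hom_{\GL_2}\big(\pi_1,\ \omega|\cdot|^{-1/2}\times\omega^{-1}|\cdot|^{1/2}\big).\]
By \cite[Theorem 1.1]{Chan}, $\dim\Hom_{\GL_2}(V,\tilde V')=1$ for any standard modules $V$ of $\GL_3(F)$ and $V'$ of $\GL_2(F)$. In particular, multiplicities between irreducible representations are at most $1$. The principal series above has length at most $2$. Unless $\omega^2=|\cdot|^2$, it is the dual of a standard module. Finally, $\pi_1$ is a quotient of a standard module, and is itself standard if it is tempered.

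(2) Since $\eta\circ\det=\eta\circ\Delta_1$ on $B$, we may take $\eta=1$. By the Kirillov model, $\rho$ has a nonzero equivariant functional for every character of $\mathrm{diag}(t,1)$, and likewise for $\mathrm{diag}(1,t)$.

Evaluation at the identity maps $1\times\rho$ onto $\rho$, and $b\in B$ acts on the target by $|t_1||t_3|^{-1/2}\rho(\mathrm{diag}(1,t_3))$. Composing with a functional for $|t_3|^{-1/2}$ gives a nonzero element of $\Hom_B(\pi_0,|\Delta_1|)$. In the model $\rho\times1$ the action on the target is $|t_1|^{1/2}|t_3|^{-1}\rho(\mathrm{diag}(t_1,1))$, and a functional for $|t_1|^{1/2}$ gives a second element.

These two elements are invariant under the radicals of the two standard maximal parabolics. If they were proportional, they would be invariant under all upper unitriangular matrices. This is impossible, because $\pi_0$ has zero Jacquet module for the Borel subgroup.
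\end{proof}

Put $P'=\ker\Delta_2$ and $I(\omega)=\Ind_P^{\GL_n}(\omega\circ\Delta_2)$. The dual of $I(\omega)$ is $I(\omega^{-1}|\cdot|)$. By \cite{Zel}, $I(\omega)$ is irreducible unless $\omega^n$ is $1$ or $|\cdot|^n$. In those cases it is a nonsplit extension of two irreducible representations.

\begin{lem}\label{lem:GLn}
Let $\pi_2\in\Irr(\GL_n(F))$. Then $\dim\Hom_{P'}(\pi_2,\C)\leq1$, with equality exactly when $\pi_2$ embeds in some $I(\omega)$. In that case $\omega$ is unique. If moreover $\omega^n=|\cdot|^n$, then $\Hom_{P'}(\tilde\pi_2,\C)=0$.
\end{lem}
\begin{proof}
The space $\Hom_{P'}(\pi_2,\C)$ is finite dimensional, since $r_P\pi_2$ has finite length. So it is nonzero exactly when it contains a $P$-eigenvector, that is, when $\pi_2$ embeds in some $I(\omega)$. Uniqueness of $\omega$ will follow from the bound on the dimension.

Let $S\subset P'$ be the stabilizer in $\SL_n(F)$ of the first basis vector $e_1$. It is a perfect group, and it acts transitively on $F^n\setminus Fe_1$. As a representation of $\SL_n(F)$, $I(\omega)$ is the space of locally constant functions on $F^n\setminus0$ with $f(tx)=\omega(t)^{-n}f(x)$.

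An $S$-invariant functional on the subspace $\{f(e_1)=0\}$ pulls back to an $S$-invariant distribution on $F^n\setminus Fe_1$. This is a multiple of the Haar measure. By homogeneity it is zero unless $\omega^n=|\cdot|^n$. So for $\omega^n\neq|\cdot|^n$, the space $\Hom_S(I(\omega),\C)$ is spanned by evaluation at $e_1$. For $\omega^n=|\cdot|^n$, its dimension is at most $2$. This proves the bound when $I(\omega)$ is irreducible. When $\omega^n=1$, the representation $\pi_2$ is the line of constants, and the bound is clear.

Let $\omega^n=|\cdot|^n$. Then $\pi_2$ is the kernel of integration over $\mathbb P^{n-1}(F)$. Extend an $S$-invariant functional on $\pi_2$ to a linear form $\xi$ on $I(\omega)$. The map $s\mapsto s\xi-\xi$ is a homomorphism from $S$ to the multiples of the integral, so it vanishes. Hence $\dim\Hom_S(\pi_2,\C)\leq2-1$. Finally, $\tilde\pi_2$ restricts to $\SL_n(F)$ as $C^\infty(\mathbb P^{n-1}(F))/\C$. This has no $S$-invariant functional, because evaluation at $e_1$ does not kill the constants.
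\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\pi=\pi_1\otimes\pi_2\in\Irr(G_n)$, and write $d=d_{H_n,1}$. Since $1\times P'\subset H_n$, Lemma \ref{lem:GLn} gives
\[d(\pi)=\begin{cases}m(\pi_1,\omega)&\text{if }\pi_2\hookrightarrow I(\omega),\\0&\text{if there is no such }\omega.\end{cases}\]
Taking $\pi_1=\pi_0$ and $\pi_2\subset I(|\cdot|)$, we get $d(\pi)=2$. So GP1 fails.

Suppose $d(\pi)=2$. By Lemma \ref{lem:GL3}, $\omega=\eta|\cdot|$ with $\eta^2=1$. If $\eta^n=1$, then $d(\tilde\pi)=0$ by Lemma \ref{lem:GLn}. In particular $\pi$ is not unitary, since $d(\bar\pi)=d(\pi)$. For even $n$ this case always occurs, so GP2 and GP3 hold.

Let $n$ be odd and $\eta\neq1$. Then $\pi_2=I(\eta|\cdot|)$ is irreducible, and $\tilde\pi_2\simeq\pi_2^h\simeq I(\eta)$. By the uniqueness of $\omega$, we have $\pi_2^h\not\simeq\pi_2$, so $\pi$ is not unitary. Thus GP3 holds. On the other hand, take $\pi=\eta\pi_0\otimes I(\eta|\cdot|)$ for a nontrivial quadratic character $\eta$. By Lemma \ref{lem:GL3}, $d(\pi)=2$ and $d(\tilde\pi)=m(\eta\tilde\pi_0,\eta)=1$. So GP2 fails.
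\end{proof}

\begin{thebibliography}{MVW87}

\bibitem[AGS08]{AGS08} A. Aizenbud, D. Gourevitch and E. Sayag, \emph{$(\GL_{n+1}(F),\GL_n(F))$ is a Gelfand pair for any local field $F$}, Compos. Math. \textbf{144} (2008), 1504--1524.

\bibitem[Aub95]{Aub} A.-M. Aubert, \emph{Dualit\'e dans le groupe de Grothendieck de la cat\'egorie des repr\'esentations lisses de longueur finie d'un groupe r\'eductif $p$-adique}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2179--2189; erratum, \textbf{348} (1996), 4687--4690.

\bibitem[BC17]{BC} D. Barbasch and D. Ciubotaru, \emph{Star operations for affine Hecke algebras}, in Representation theory, number theory, and invariant theory, Progr. Math. 323, Birkh\"auser, 2017.

\bibitem[BO07]{BO} Y. Benoist and H. Oh, \emph{Polar decomposition for $p$-adic symmetric spaces}, Int. Math. Res. Not. (2007).

\bibitem[BD84]{BD} J. Bernstein, \emph{Le ``centre'' de Bernstein}, edited by P. Deligne, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.

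\bibitem[BR]{BR} J. Bernstein, \emph{Representations of $p$-adic groups}, Harvard lectures, notes by K. Rumelhart, 1992.

\bibitem[BK15]{BK} R. Bezrukavnikov and D. Kazhdan, \emph{Geometry of second adjointness for $p$-adic groups}, Represent. Theory \textbf{19} (2015), 299--332.

\bibitem[BlD08]{BlD} P. Blanc and P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier \textbf{58} (2008), 213--261.

\bibitem[BW00]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, second edition, Amer. Math. Soc., 2000.

\bibitem[BM19]{BM} P. Broussous and N. Matringe, \emph{Multiplicity one for pairs of Prasad--Takloo-Bighash type}, arXiv:1903.11051.

\bibitem[Cha23]{Chan} K. Y. Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1},\GL_n)$}, Math. Z. \textbf{303} (2023); arXiv:2104.11528.

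\bibitem[Del10]{Del} P. Delorme, \emph{Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group}, Trans. Amer. Math. Soc. \textbf{362} (2010), 933--955.

\bibitem[DHS21]{DHS} P. Delorme, P. Harinck and Y. Sakellaridis, \emph{Paley--Wiener theorems for a $p$-adic spherical variety}, Mem. Amer. Math. Soc. \textbf{269} (2021).

\bibitem[GK75]{GK75} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations, Halsted, 1975, 95--118.

\bibitem[Gou09]{Gou} D. Gourevitch, \emph{Multiplicity one theorems and invariant distributions}, arXiv:0907.0965.

\bibitem[Gro91]{Gr91} B. H. Gross, \emph{Some applications of Gelfand pairs to number theory}, Bull. Amer. Math. Soc. \textbf{24} (1991), 277--301.

\bibitem[Hei11]{Hei} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes classiques}, Selecta Math. \textbf{17} (2011), 713--756.

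\bibitem[HW93]{HW} A. G. Helminck and S. P. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. \textbf{99} (1993), 26--96.

\bibitem[Hen18]{Hen} Y. I. Hendel, \emph{On twisted Gelfand pairs through commutativity of a Hecke algebra}, arXiv:1807.02843.

\bibitem[KT08]{KT} S. Kato and K. Takano, \emph{Subrepresentation theorem for $p$-adic symmetric spaces}, Int. Math. Res. Not. (2008).

\bibitem[LST14]{LST} Y. Lin, B. Sun and S. Tan, \emph{MVW-extensions of quaternionic classical groups}, Math. Z. \textbf{277} (2014), 81--89.

\bibitem[MVW87]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Off17]{Off} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory \textbf{170} (2017), 211--227.

\bibitem[Pra17]{Pra} D. Prasad, \emph{Generalizing the MVW involution, and the contragredient}, arXiv:1705.03262.

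\bibitem[SV17]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Sil79]{Sil} A. J. Silberger, \emph{Introduction to harmonic analysis on reductive $p$-adic groups}, Mathematical Notes 23, Princeton University Press, 1979.

\bibitem[Sol22]{Sol} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras for reductive $p$-adic groups}, J. Algebra \textbf{606} (2022), 371--470; arXiv:2005.07899.

\bibitem[Wal03]{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[Zel80]{Zel} A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{13} (1980), 165--210.

\end{thebibliography}
\end{document}
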